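# The Resonance Line of a Dense Frozen Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonant process $ss'\to pp'$ in a frozen gas in which both species have finite density. The exchange processes and the spin degeneracy are kept, and the many-body Schrödinger equation is not approximated. Let $\nu$ be the interaction energy at the mean spacing and $\Delta$ the detuning. We prove that a closed formula gives the initial rise of the signal at every detuning, and the wings of the line up to times $\nu t\ll|\Delta/\nu|^{1/13}$. We also prove that the signal never exceeds a constant times $(\nu/|\Delta|)\ln(2+\nu t)$, while its short-time averages in the wings never fall below a constant times $\nu/|\Delta|$. The linewidth can therefore grow at most logarithmically, and chemical equilibrium off resonance takes an exponentially long time. The bounds are uniform in the size and shape of the sample.

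## 1 Introduction

The resonances seen in cold Rydberg gases [1, 2] are much wider than binary collisions can explain. Anderson *et al.* [1] suggested that their width is set by the typical dipole-dipole energy. The experiments start with comparable numbers of $s$ and $s'$ atoms, so testing this suggestion is a many-body problem.

Frasier [3], building on Ref. [4], averaged the signal exactly for a single $s'$ atom in a gas of $s$ atoms with no $sp\to ps$ exchange. He treated exchange by approximations and simulations. Spin could be included for the $|m_j|=3/2$ resonance of rubidium, but not for $|m_j|=1/2$. For the dense gas he wrote down a spin Hamiltonian and postulated an interpolation between the sparse limits, guided by a chemical rate equation.

Later simulations [5, 6], measurements [7] and studies of related spin models [8] have stressed the role of close pairs. We know of no earlier bound on the error of the pair picture for this system at times beyond $1/\nu$. The rigorous theory of prethermalization [9, 10] requires the interactions of each atom to have a bounded sum, and its extension to slower decay [11] still has bounded couplings. Here that sum diverges at both small and large distances.

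The present work treats the dense gas directly. It combines three familiar ideas: separating out close pairs [6, 8], following the exchange of energy between the detuning and the dipolar interaction [12], and removing off-resonant terms by integration by parts in time, which is the first step of the method of Ref. [9]. What is new is a set of estimates that makes these ideas rigorous for random positions and the full $r^{-3}$ interaction.

Section 2 sets up the model and states the results. Section 3 develops the averaging estimates, and Section 4 applies them to the energy of the gas outside the close pairs. Section 5 obtains the signal and lineshape.

## 2 Basic equations

### 2.1 The Hamiltonian

The unprimed and primed atoms form independent Poisson processes of densities $n(x)$ and $n'(x)$, with $n+n'\le n_0$. Their mean numbers are $N$ and $N'$, and $M=N+N'$ is finite but otherwise arbitrary. A Gaussian cloud is one example.

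Each atom has finitely many $s$ states and $p$ states, and $q_i$ projects onto its $p$ states. Let $d_{ia}$ be the Cartesian components of the part of the dipole operator that takes $p$ to $s$, with $\|d_{ia}\|\le\mu_0$. We set $\hbar=1$ and $\nu=n_0\mu_0^2$. With $T_{ab}(x)=(\delta_{ab}-3\hat x_a\hat x_b)/|x|^3$, the Hamiltonian is

$$H=\frac\Delta2\,\mathcal N+W,\qquad \mathcal N=\sum_iq_i,\tag{1}$$

$$W=\sum_{\substack{i\ \rm unprimed\\ j\ \rm primed}}T_{ab}(x_{ij})\big(d^\dagger_{ia}d^\dagger_{jb}+{\rm h.c.}\big)+\sum_{\substack{i\ne j\\ \rm same\ species}}g\,T_{ab}(x_{ij})\,d^\dagger_{ia}d_{jb}.\tag{2}$$

Cartesian indices are summed. The physical value of $g$ is 1, but any $g\in[-1,1]$ is allowed for each species. The numbers of $p$ and $p'$ atoms remain equal, which lets us divide the detuning evenly between them. For two-level atoms this is the model of Chapter 5 of Ref. [3] with the aligned-dipole potential.

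Initially each atom is in its $s$ states, with density matrix $\rho$ or $\rho'$. By purification we regard the state as a unit vector $\psi(t)$. We write $\langle\cdot\rangle$ for the quantum expectation and $\mathbb E$ for the average over positions. The number of $p'$ states per atom is

$$X(\Delta,t)=\frac{\mathbb E\langle\mathcal N\rangle}{2M},$$

and the signal of Ref. [3] is $S=MX/N'$.

### 2.2 The isolated pair

For an unlike pair at separation $x$, let $\mathsf M(\hat x)/|x|^3$ be the block of $W$ that takes $ss'$ to $pp'$. The pair splits into two-level systems with couplings $V=m/|x|^3$, where $m$ runs over the singular values of $\mathsf M$. Each converts with probability

$$s(V,t)=\frac{4V^2}{\Delta^2+4V^2}\sin^2\!\Big(\tfrac t2\sqrt{\Delta^2+4V^2}\Big).$$

Writing $|\mathsf M|=(\mathsf M^\dagger\mathsf M)^{1/2}$ and adding up all pairs as if they were isolated gives

$$X_2=\frac1M\iint n(x)n'(y)\,{\rm Tr}\Big[(\rho\otimes\rho')\,s\Big(\frac{|\mathsf M|}{|x-y|^3},t\Big)\Big]d^3x\,d^3y.\tag{3}$$

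The Laplace transform of $\int_0^\infty s\,dV/V^2$ is $\pi/(2\alpha\sqrt{\alpha^2+\Delta^2})$. For a large uniform sample, $S_2=MX_2/N'$ therefore tends to

$$S_2=\frac{\sqrt\pi}2\,v\int_0^tJ_0(\Delta\tau)\,d\tau,\qquad v=\frac{\sqrt\pi}3\,n\int d\Omega\;{\rm Tr}\big[(\rho\otimes\rho')|\mathsf M|\big].\tag{4}$$

This is the term linear in $v$ in the sparse solution of Ref. [3]. It starts as $\sqrt\pi\,vt/2$, approaches $\sqrt\pi\,v/(2|\Delta|)$, and is always of order $v\min(t,1/|\Delta|)$.

We make one assumption about the atoms:

$$\mathsf M\text{ is square, and its least singular value is below }\epsilon\mu_0^2\text{ on a solid angle }O(\epsilon).\tag{5}$$

For aligned two-level dipoles, $\mathsf M=\mu\mu'(1-3c^2)$ with $c=\cos\theta$, so Eq. (5) holds.

### 2.3 The effect of spin

For rubidium, the operators $d^\dagger$ follow from Table 6.1 of Ref. [3]. Up to signs and changes of basis, $d^\dagger=\mu(\sigma_x,\sigma_y,\sigma_z)/\sqrt3$ for an unprimed atom. For a primed atom it is $\mu'(\sigma_x,\sigma_y,0)/\sqrt2$ when $|m_j|=3/2$, and $\mu'(\sigma_x,\sigma_y,2\sigma_z)/\sqrt6$ when $|m_j|=1/2$.

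Thus $\mathsf M=\mu\mu'\mathsf A_{ab}\sigma'_a\sigma_b$ with a real matrix $\mathsf A$, which can be diagonalized by rotating the two spins separately. If its singular values are $\tau_1\ge\tau_2\ge\tau_3$, those of $\mathsf M$ are $\mu\mu'|\tau_1\pm\tau_2\pm\tau_3|$. For the two resonances, respectively,

$$\sqrt6\,\tau=\big(\sqrt{4-3c^2},\,1,\,0\big),\qquad \sqrt{18}\,\tau=\Big(\tfrac{\sqrt{16+9c^2}+3|c|}2,\ \tfrac{\sqrt{16+9c^2}-3|c|}2,\ 1\Big).$$

The least singular values are proportional to $\sqrt{4-3c^2}-1$ and $\big|3|c|-1\big|$, so Eq. (5) holds in both cases.

The mean of the four singular values is $\mu\mu'\max\{\tau_1,(\tau_1+\tau_2+\tau_3)/2\}$. For unpolarized atoms, Eq. (4) then gives

$$v_{3/2}=\frac{2\pi^{3/2}}3\Big(\frac1{\sqrt6}+\frac{2\sqrt2\,\pi}9\Big)\mu\mu'n,\qquad v_{1/2}=\frac{\pi^{3/2}(25+16\ln2)}{27\sqrt2}\,\mu\mu'n.\tag{6}$$

As a check, the first coefficient is $5.1806$, the number obtained by numerical integration in Ref. [3]. The second, $5.263$, belongs to the resonance left open there.

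### 2.4 Statement of the results

The constant $C$ below depends only on the atomic matrix elements in units of $\mu_0$. It does not depend on $\Delta$, $t$, $M$ or the density profiles.

**Result I.** With $\eta=\min(\nu t,\nu/|\Delta|)$,

$$|X-X_2|\le C\,(1+\nu t)\,\eta^{14/13}.\tag{7}$$

**Result II.** For all $t\ge0$ and $\Delta\neq0$,

$$X\le C\,\frac\nu{|\Delta|}\,\ln\big[2+\min(\nu t,M)\big].\tag{8}$$

**Result III.** Let $n$ and $n'$ be positive constants on a union of grid cubes of side $n_0^{-1/3}$, and zero elsewhere. Over every time interval of length at least $4/\max(\nu,|\Delta|)$, the mean of $X$ satisfies

$$\overline X\ge c_0\min(1,\nu/|\Delta|).\tag{9}$$

Here $c_0>0$ depends only on the atomic matrix elements and on $nn'/n_0^2$.

## 3 Averaging over atom positions

From now on $n_0=\mu_0=\nu=1$, and $\lesssim$ hides a constant of the kind just described. We take $\Delta\ge0$; the estimates for the other sign are identical.

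Put $J_{ij}=|x_{ij}|^{-3}$, so that $|T_{ab}|\le2J$. The region $J>\lambda$ has volume $4\pi/(3\lambda)$, whence

$$\int_{\lambda_1<J\le\lambda_2}J\,d^3x=\frac{4\pi}3\ln\frac{\lambda_2}{\lambda_1},\qquad\int_{J\le\lambda}J^2d^3x=\frac{4\pi}3\lambda.\tag{10}$$

We average with the Mecke formula [13]. It says that the mean of a sum over $k$-tuples of distinct atoms equals an integral over $k$ positions, weighted by the densities. The integrand is the mean of the summand in an independent copy of the gas with those $k$ atoms added.

Cartesian components and species are treated one at a time, and $T$ denotes any one component of $T_{ab}$.

### 3.1 Dipolar sums

Tile space with cubes $Q$ of side $R\ge1$. Attach a Hilbert-space vector $b_j$ to each atom, and let $b(Q)=\sum_{x_j\in Q}\|b_j\|$. Let $T^R$ be $T$ restricted to $|x|>R$, and put

$$\varphi(Q)=\sup_{x\in Q}\Big\|\sum_jT^R(x-x_j)b_j\Big\|.$$

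We claim that, for $1<p<\infty$,

$$\sum_Q\varphi(Q)^p\le C_p\sum_Q\big[R^{-3}b(Q)\big]^p.\tag{11}$$

To see this, spread each $b_j$ uniformly over its cube, obtaining a function $\bar b$. As $x$ and $y$ range over $Q$ and $Q'$, the kernel $T^R(x-y)$ varies by at most a constant times $R[R+{\rm dist}(Q,Q')]^{-4}$. The sum defining $\varphi(Q)$ therefore differs from the average of $T^R*\bar b$ over $Q$ by at most a constant times

$$\sum_{Q'}R\,[R+{\rm dist}(Q,Q')]^{-4}\,b(Q').$$

Young's inequality bounds this difference as in Eq. (11).

For the average itself we use the Calderón–Zygmund theorem [14]. Suppose a kernel is homogeneous of degree $-3$, smooth away from the origin, and has zero mean on spheres. Then convolution with its truncations is bounded on $L^p$, uniformly in the truncation and also for Hilbert-space-valued functions. This proves Eq. (11).

Taking $p=2$ gives

$$\Big|\sum_{i,j}T^R(x_{ij})\langle a_i,b_j\rangle\Big|\lesssim\|a\|_R\,\|b\|_R,\qquad\|a\|_R^2=R^{-3}\sum_Qa(Q)^2.\tag{12}$$

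Next define $w_i=1+\sum_{j\ne i}(1+|x_{ij}|)^{-6}$. Up to a constant, this bounds the number of atoms within distance 2 of $i$.

We call nonnegative random numbers $u_i$ *tame* if $\mathbb E\sum_iu_i^p\le C_pM$ for every $p\ge1$. The $w_i$ are tame. By Hölder's inequality, tameness is preserved by sums, products, and summation over atoms within unit distance. Equation (11) with $R=1$, followed by Hölder's inequality, also shows that

$$\|b_j\|\ \text{tame}\quad\Longrightarrow\quad\Big\|\sum_jT^1(x_{ij})b_j\Big\|\ \text{tame}.\tag{13}$$

The symbol $u_i$ will stand for various tame families.

### 3.2 Close pairs and the bulk

Choose thresholds $10\le\kappa\le\Lambda$, and write $L=\ln\Lambda$. Two atoms are *linked* if $J_{ij}>\kappa$, and the link is *strong* if $J_{ij}>\Lambda$. A *cluster* is a connected component of the linked atoms. Counting self-avoiding paths shows that its mean size is at most $\sum_k(4\pi/3\kappa)^k\le2$.

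Let $B$ be the union of the clusters that contain a strong link. The remaining atoms form the *bulk* $G$.

Every $i\in B$ has a *witness*: a self-avoiding path in its cluster that starts at $i$ and ends with a strong link. At fixed $x_i$, the witnesses with $k$ atoms occupy a configuration volume at most $(4\pi/3\Lambda)(4\pi/3\kappa)^{k-2}$.

More generally, a set $A\subset B$ has *weight* $\beta$ if each of its atoms belongs to one of a prescribed family of tuples within its own cluster, and the volumes of these tuples, multiplied by $k$ and summed, are $\lesssim\beta$. Thus $B$ has weight $1/\Lambda$.

The clusters in $B$ with three or more atoms have weight $1/(\Lambda\kappa)$. Indeed, if the path from $i$ is a single link, we can attach a third linked atom to one of its ends.

A set of weight $\beta$ has mean size $\lesssim M\beta$. Hölder's inequality then gives, for any fixed $\gamma>0$,

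$$\mathbb E\sum_{i\in B}u_i\lesssim M\Lambda^{\gamma-1}.\tag{14}$$

A *field* at atom $j$ is an operator $\Psi_j=\sum_lT(x_{jl})e_l$, where $e_l$ is $d_{lb}$ or $d_{lb}^\dagger$ and $l\ne j$ runs over some set of atoms. In our uses this set is independent of $j$, apart from omissions within unit distance. The commutator of $W$ with an operator on atom $j$ is a finite sum of fields multiplied by bounded operators on $j$.

Define

$$h_j=w_j+\sum_{l:\,1\le J_{jl}\le\Lambda}J_{jl}.$$

Splitting the field at unit distance and using Eq. (13), we find

$$\|\Psi_j\psi\|\lesssim h_j+u_j\quad(j\in G),\qquad\|\Psi_i\psi\|\le\kappa u_i.\tag{15}$$

The second bound applies to the field at an atom of a two-atom cluster due to atoms outside that cluster.

### 3.3 Couplings between clusters

Consider the sums

$$\Sigma(A,A')=\sum_{i\in A,\ j\in A'}T(x_{ij})\langle a_i,b_j\rangle,$$

with terms inside a single cluster omitted. Let $\|a_i\|\lesssim1$, and let $A$ have weight $\beta\ge\Lambda^{-3}$. We will show that

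$$\mathbb E|\Sigma(A,G)|\lesssim M\beta L\qquad\text{if }\|b_j\|\lesssim1,\tag{16}$$

$$\mathbb E|\Sigma(A,B)|\lesssim M\beta L/\Lambda\qquad\text{if }\|b_j\|\lesssim1\text{ and }A\text{ consists of two-atom clusters},\tag{17}$$

$$\mathbb E|\Sigma(B,G)|\lesssim M\kappa\Lambda^{\gamma-1}\qquad\text{if }\|b_j\|\lesssim h_j+u_j.\tag{18}$$

The vectors may depend on the positions in any way. This is why the estimates apply to $\psi(t)$ at arbitrary times.

For Eq. (18), write $b_j$ as a sum of two vectors with norms $\lesssim h_j$ and $\lesssim u_j$. Take the second part first. Its terms with $|x_{ij}|\le1$ have $J_{ij}\le\kappa$, and the other terms are covered by Eq. (13). It contributes at most $\kappa\sum_{i\in B}u_i$, and Eq. (14) applies. It remains to treat $\|b_j\|\lesssim h_j$.

Now split each of the three sums at $R=\Lambda^2$.

For $|x_{ij}|\le R$ we take absolute values. The atoms $i$ and $j$ are in different clusters, so $J_{ij}\le\kappa$, and the integral over $x_j$ is $\lesssim L$ by Eq. (10). The witness of $i$ does not contain $j$. If $j\in B$, the two witnesses are disjoint. The Mecke formula therefore gives the right sides of Eqs. (16) and (17).

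In Eq. (18) there is an extra factor $h_j$. A witness of $k$ atoms adds at most $k(1+\kappa)$ to it, since none of them is linked to $j$. The rest of the gas adds a mean $\lesssim L$. The result is $\lesssim ML(L+\kappa)/\Lambda$, as required.

For $|x_{ij}|>R$ we use Eq. (12). No terms are omitted at such distances. By the Cauchy–Schwarz inequality it suffices to know that

$$\mathbb E\|1_A\|_R^2\lesssim M(\beta^2+R^{-3}),\qquad\mathbb E\|1\|_R^2\lesssim M,\qquad\mathbb E\|h\|_R^2\lesssim M(L^2+\Lambda R^{-3}).$$

In the first bound, atoms in different clusters have disjoint witnesses and give $\beta^2$. Atoms in the same cluster give $R^{-3}$ times the mean cluster size. The second bound is the second moment of a Poisson variable. In the third, $h(Q)$ is a sum over atoms and bonds. Two distinct bonds give a factor $L^2$, and a repeated bond gives $\Lambda R^{-3}$ by Eq. (10).

Since $R^{-3}\le\beta^2$, Eqs. (16)–(18) follow.

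### 3.4 The motion of a close pair

Let $C$ be a two-atom cluster in $B$, with its own Hamiltonian $H_C$ and excitation number $\mathcal N_C$. Put

$$O_C(\tau)=e^{iH_C(t-\tau)}\,\mathcal N_C\,e^{-iH_C(t-\tau)}.$$

At $\tau=t$ its expectation is the true population of the pair. At an earlier $\tau$ it is the population predicted by isolating the pair from then on. If $W_C^{\rm out}$ couples $C$ to the other atoms, then

$$\frac d{d\tau}\langle O_C(\tau)\rangle=i\big\langle[W_C^{\rm out},O_C(\tau)]\big\rangle.\tag{19}$$

Summed over any collection of such pairs, the right side consists of sums of the types (16) and (17). Its mean modulus is therefore $\lesssim ML/\Lambda$.

## 4 The energy of the bulk

Let $H_G=\frac\Delta2\mathcal N_G+W_G$ be the Hamiltonian of the bulk alone. Write $W_G=W^{\rm ex}+W^++(W^+)^\dagger$, where $W^+$ creates $pp'$ pairs.

For sums within $G$, we apply the Cauchy–Schwarz inequality at distances below 1, and Eq. (12) with $R=1$ beyond. This gives

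$$\Big|\sum_{i\ne j}T(x_{ij})\langle a_i,b_j\rangle\Big|\lesssim\Big(\sum_ih_i\|a_i\|^2\Big)^{1/2}\Big(\sum_jh_j\|b_j\|^2\Big)^{1/2}.\tag{20}$$

Since $\|d_{ia}\psi\|^2\le\langle q_i\rangle$, it follows that $|\langle W^{\rm ex}\rangle|\lesssim\sum_ih_i\langle q_i\rangle$.

Each component of $\langle W^+\rangle$ has the form $\sum_i\langle d_{ia}\psi,\Psi_i^\dagger\psi\rangle$, where $\Psi_i=\sum_jT(x_{ij})d_{jb}$ runs over the primed bulk atoms. Operators on different atoms commute, so $[\Psi_i,\Psi_i^\dagger]\le\sum_jT(x_{ij})^2\lesssim h_i^2$. Hence

$$\|\Psi_i^\dagger\psi\|\lesssim\|\Psi_i\psi\|+h_i.$$

The sum $\sum_i\langle q_i\rangle^{1/2}\|\Psi_i\psi\|$ is covered by Eq. (20), on choosing $a_i$ parallel to $\Psi_i\psi$. Using $0\le\langle q_i\rangle\le1$, we obtain for any $\lambda\ge1$

$$|\langle W^{\rm ex}\rangle|+4|\langle W^+\rangle|\le C\sum_{i\in G}h_i\langle q_i\rangle^{1/2}\le\lambda\langle\mathcal N_G\rangle+C'\sum_i\min\big(h_i,h_i^2/\lambda\big).\tag{21}$$

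To average the last sum, write $h_i=h_i'+h_i''$, where $h_i''$ contains the bonds with $J>\lambda$. Then $\min(h_i,h_i^2/\lambda)\le2h_i''+4h_i'^2/\lambda$. By Eq. (10), $h_i''$ has mean $\lesssim\ln_+(\Lambda/\lambda)$, and $h_i'^2$ has mean $\lesssim\min(\lambda,\Lambda)$. Therefore

$$\mathbb E\sum_i\min\big(h_i,h_i^2/\lambda\big)\lesssim M\,\ell(\Lambda/\lambda),\qquad\ell(x)=\min(x,1)+\ln_+x.\tag{22}$$

For $\Delta\ge4$, the choice $\lambda=\Delta/4$ gives

$$\mathbb E|\langle W_G\rangle|\le\frac\Delta4\,\mathbb E\langle\mathcal N_G\rangle+CM\,\ell(4\Lambda/\Delta).\tag{23}$$

Thus the interaction cannot supply the energy needed for many excitations in the bulk.

Energy can also enter from $B$. Initially $\langle H_G\rangle=0$. If $W_{BG}$ is the coupling between $B$ and $G$, then

$$\frac d{dt}\langle H_G\rangle=\frac\Delta2\,i\big\langle[W_{BG},\mathcal N_G]\big\rangle+i\big\langle[W_{BG},W_G]\big\rangle.\tag{24}$$

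The first commutator consists of sums of type (16). By Eq. (15), the second consists of sums of type (18).

## 5 The averaged signal and lineshape

Since $X\le1/2$ and $X_2\lesssim\eta$, Result I needs proof only when $\eta$ is small. We treat small $t$ and large $\Delta$ in turn.

### 5.1 The initial rise

Let $t$ be small and $\Delta$ arbitrary, and choose $\kappa=\Lambda=t^{-2/3}$.

We have $|\langle[W_G,\mathcal N_G]\rangle|\le4|\langle W^+\rangle|$. Equations (21) and (22) with $\lambda=1/t$, together with Eq. (16), give for $\tau\le t$

$$\frac d{d\tau}\mathbb E\langle\mathcal N_G\rangle\le\frac1t\,\mathbb E\langle\mathcal N_G\rangle+CM\Big(\Lambda t+\frac L\Lambda\Big).$$

Integrating, the mean number of bulk excitations is $\lesssim Mt^{4/3}$. The clusters of three or more atoms hold $\lesssim M/\Lambda^2=Mt^{4/3}$ excitations.

By Eq. (19), the two-atom clusters behave as isolated pairs, with a total error $\lesssim MtL/\Lambda$. An isolated like pair stays unexcited.

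Finally, $X_2$ counts some pairs that are not two-atom clusters. Those with $J\le\Lambda$ contribute $\lesssim\Lambda t^2$, because $s\le V^2t^2$. Those in larger clusters contribute $\lesssim\Lambda^{-2}$. We conclude that

$$|X-X_2|\lesssim t^{4/3}.\tag{25}$$

This proves Result I when $t\le1/\Delta$.

### 5.2 The wings of the line

Now let $\Delta$ be large. The estimate following Eq. (19) is too crude once $t>1$. We must use the fact that most close pairs are out of resonance with the bulk. Choose

$$\Lambda=\Delta^{11/12},\qquad\kappa=\Delta^{1/6},\qquad\delta=\tfrac12\Delta^{1/2},\qquad\gamma=\tfrac1{200}.$$

We divide $B$ into three sets.

- $P$ consists of the unlike two-atom clusters for which every singular value of $\mathsf M$ exceeds $\Delta^{-1/6}$.
- $D$ consists of the like two-atom clusters for which every eigenvalue $U$ of the internal interaction satisfies $\big||U|-\Delta\big|\ge\delta$.
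- $F$ is the remainder.

By Eq. (5), the weight of $F$ is

$$\beta_F\lesssim\frac1{\Lambda\kappa}+\frac{\Delta^{-1/6}}\Lambda+\frac\delta{\Delta^2}\lesssim\Delta^{-13/12}.\tag{26}$$

The last term is the volume of separations at which some $|U|$ lies within $\delta$ of $\Delta$.

**The frequencies.** Using the spectral projections of $H_C$, split each dipole operator of a pair into a bounded number of components $Y$ with $[H_C,Y]=\omega Y$. A bulk operator $d_j^\dagger$ or $d_j$ has frequency $\omega'=\pm\Delta/2$ under $\frac\Delta2\mathcal N$.

For a pair in $P$, the levels with even $\mathcal N_C$ are $\Delta/2\pm\sqrt{\Delta^2/4+V^2}$, with $V\ge\Delta^{3/4}$. The odd levels are all $\Delta/2$. A dipole operator changes the parity, so $|\omega|=\sqrt{\Delta^2/4+V^2}$. Every coupling term to the bulk therefore satisfies

$$|\omega+\omega'|\ge\delta.\tag{27}$$

For a pair in $D$, the terms that create an excitation in both the pair and the bulk have $\omega+\omega'=\Delta\pm U$. They and their adjoints also satisfy Eq. (27).

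**Integration by parts.** For $i\in C\subset P\cup D$, let $Z_i(\tau)$ be an operator on $C$ with $\|Z_i\|\lesssim1$ and

$$\partial_\tau Z_i+i[H_C,Z_i]=i\omega_iZ_i.\tag{28}$$

Let $\Phi_i$ be a field at $i$ due to bulk atoms, with frequency $\omega'$, and suppose Eq. (27) holds. We claim that

$$\mathbb E\Big|\int_0^t\sum_i\langle Z_i\Phi_i\rangle\,d\tau\Big|\lesssim M(1+t)\frac{\kappa^2\Lambda^{\gamma-1}}\delta\lesssim M(1+t)\Delta^{-14/13}.\tag{29}$$

Let $W'$ be $W$ with the internal bonds of $P$ and $D$ removed. Then

$$\frac d{d\tau}\langle Z_i\Phi_i\rangle=i(\omega_i+\omega')\langle Z_i\Phi_i\rangle+i\big\langle Z_i[W',\Phi_i]\big\rangle+i\big\langle[W',Z_i]\Phi_i\big\rangle.$$

Divide by $\omega_i+\omega'$, sum over $i$, and integrate. Three kinds of terms must be bounded.

1. The endpoint terms are of type (16), and give $\lesssim ML/(\Lambda\delta)$.
2. The terms with $[W',\Phi_i]$ are of type (18), with $a_i$ proportional to $Z_i^\dagger\psi$ and $b_j=[W',e_j]\psi$. They give $\lesssim Mt\kappa\Lambda^{\gamma-1}/\delta$.
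3. The commutator $[W',Z_i]$ is a sum of bounded operators on $C$ times fields $\Psi$ from outside $C$, and these factors commute. Each resulting term is $\lesssim\|\Psi^\dagger\psi\|\,\|\Phi_i\psi\|$. By Eqs. (14) and (15), their total is $\lesssim Mt\kappa^2\Lambda^{\gamma-1}/\delta$.

This proves Eq. (29).

**The bulk and the like pairs.** Consider $\mathcal E=H_G+\frac\Delta2\mathcal N_D$, whose expectation is initially zero. Let $W_{BB}$ be the coupling between different clusters of $B$. In place of Eq. (24) we have

$$\frac d{dt}\langle\mathcal E\rangle=i\big\langle[W_{BG},W_G]\big\rangle+\frac\Delta2\,i\big\langle[W_{BB},\mathcal N_D]\big\rangle+\frac\Delta2\,i\big\langle[W_{BG},\mathcal N_G+\mathcal N_D]\big\rangle.$$

The first two terms are bounded by Eqs. (18) and (17). In the third, the part due to $F$ is bounded by Eqs. (16) and (26). The exchange terms between $D$ and $G$ commute with $\mathcal N_G+\mathcal N_D$ and drop out. All remaining terms are covered by Eq. (29) with $Z=Y$. Thus

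$$\frac{\mathbb E|\langle\mathcal E\rangle|}M\lesssim t\kappa\Lambda^{\gamma-1}+\Delta\Big[\frac{tL}{\Lambda^2}+tL\beta_F+(1+t)\Delta^{-14/13}\Big]\lesssim(1+t)\Delta^{-1/13}.$$

We now use $\frac\Delta2(\mathcal N_G+\mathcal N_D)=\mathcal E-W_G$ and Eq. (23), in which $\ell\lesssim\Delta^{-1/12}$. The result is

$$\mathbb E\langle\mathcal N_G+\mathcal N_D\rangle\lesssim M(1+t)\Delta^{-14/13}.\tag{30}$$

**The unlike pairs.** Sum Eq. (19) over $P$ and integrate from $0$ to $t$. The couplings to other clusters of $B$ contribute $\lesssim MtL/\Lambda^2$, by Eq. (17).

The couplings to $G$ involve $Z=[Y,O_C(\tau)]$. Because $\partial_\tau O_C+i[H_C,O_C]=0$, this operator obeys Eq. (28) with the same frequency as $Y$. Equation (29) therefore applies. The population of $P$ equals its isolated-pair value up to a mean error $\lesssim M(1+t)\Delta^{-14/13}$.

Three small contributions remain:

- The set $F$ holds $\lesssim M\beta_F$ excitations.
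- Strongly linked unlike pairs outside $P$ contribute $\lesssim\Delta^{-13/12}$ to $X_2$, by the count in Eq. (26).
- Pairs with $J\le\Lambda$ contribute $\lesssim\Lambda/\Delta^2=\Delta^{-13/12}$ to $X_2$, because $s\le4V^2/\Delta^2$.

Together with Eq. (30), these give $|X-X_2|\lesssim(1+t)\Delta^{-14/13}$. This completes the proof of Result I.

### 5.3 The signal at long times

Result II is immediate for $\Delta\le4$, so let $\Delta>4$. Take $\kappa=10$, $\gamma=1/2$ and $\Lambda\ge10\Delta$. Integrating Eq. (24) gives

$$\mathbb E|\langle H_G\rangle|\lesssim Mt\Delta\Lambda^{-1/2}.$$

We use Eq. (23) in the bulk, and allow every atom of $B$ to be excited. Then

$$X\lesssim\frac1\Delta\Big[1+\ln\frac\Lambda\Delta+t\Delta\Lambda^{-1/2}\Big]+\frac1\Lambda.$$

The choice $\Lambda=10\Delta^2(1+t)^2$ gives $X\lesssim\Delta^{-1}\ln[\Delta(1+t)]$. For $t\ge\Delta^{1/13}$ this is $\lesssim\Delta^{-1}\ln(2+t)$. For smaller $t$, Result I already gives $X\lesssim1/\Delta$.

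For the bound in terms of $M$, take $\Lambda=10\Delta(M+2)$. If $B$ is empty, then $H_G=H$ and $\langle H_G\rangle=0$ at all times. By Eqs. (21) and (22), these configurations contribute $\lesssim\Delta^{-1}\ln(2+M)$ to $X$.

In every other configuration, $\langle\mathcal N\rangle$ is at most the number of atoms times the number of strong links. That product has mean $\lesssim M(M+2)/\Lambda\lesssim M/\Delta$. This proves Result II.

### 5.4 A lower bound

By Eq. (5), there is an $m_0\in(0,1)$ such that all singular values of $\mathsf M$ exceed $m_0$ on at least half of the sphere. Take

$$\kappa=\Lambda=\max(\Delta,\lambda_0)/m_0,$$

where $\lambda_0$ is a large constant. Select the unlike two-atom clusters whose direction lies in that part of the sphere.

Their separations fill a volume at least $2\pi/(3\Lambda)$ and are shorter than $1/2$. At each such separation, at least one eighth of the positions in a cube leave both atoms inside it. The probability that no third atom is linked to the pair is at least $e^{-8\pi/(3\Lambda)}$. The mean number of selected pairs is therefore at least $c_1M/\Lambda$, with $c_1>0$.

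Each two-level system of a selected pair has $V\ge m_0\Lambda\ge\Delta$. On it, $\mathcal N_C=1+\sigma_z$. Under $H_C$, the static part of this operator is at least

$$1-\frac{\Delta}{\sqrt{\Delta^2+4V^2}}\ge1-\frac1{\sqrt5}.$$

The oscillating part, averaged over a time $t_*=4/(m_0\Lambda)$, has norm at most $1/(Vt_*)\le1/4$. On the odd states, $\mathcal N_C=1$. Whatever its starting state, an isolated selected pair therefore has mean population at least $0.3$ over a time $t_*$.

By Eq. (19), the surroundings change the total by $\lesssim t_*ML/\Lambda$. On any interval of length $t_*$ we thus have

$$2\overline X\ge\frac1\Lambda\Big(0.3\,c_1-\frac{CL}\Lambda\Big),$$

and the second term is negligible if $\lambda_0$ is large enough. Any longer interval is at least half covered by disjoint intervals of length $t_*$. Since $t_*\le4/\max(1,\Delta)$, Result III follows.

## 6 Summary

In a large uniform sample with fixed proportions of the two species, Eq. (4) gives the many-body signal with a relative error of order $(1+\nu t)\eta^{1/13}$.

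In particular, the initial slope is $\sqrt\pi\,v/2$ whatever the detuning, the exchange strengths and the ratio $N'/N$. The wings are $\sqrt\pi\,v/(2|\Delta|)$ for $1/|\Delta|\ll t\ll\nu^{-1}|\Delta/\nu|^{1/13}$, a range that extends far past $1/\nu$ as the detuning grows. In both regimes the number of $p'$ states is proportional to $NN'$ at fixed volume, as the interpolation of Ref. [3] assumed. Equation (6) supplies $v$ for both rubidium resonances.

At all later times, the signal averaged over a few times $1/\nu$ has height of order one throughout $|\Delta|\le\nu$. Its full width at half maximum is at most a constant times $\nu\ln(2+\nu t)$. This establishes the suggestion of Ref. [1] up to a logarithm.

The chemical argument predicts the saturation value $X=NN'/M^2$. By Eq. (8), reaching a fixed fraction of it at large detuning requires both $\nu t$ and the number of atoms to be exponentially large in $|\Delta|/\nu$.

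## 7 Final thoughts

Several questions remain open. We have not determined the shape of the line center at times beyond $1/\nu$, and the exponent $1/13$ is not optimized.

We also have not proved that the logarithm in Eq. (8) is attained. It represents the energy that pairs with couplings far above $|\Delta|$ could release by relaxing. Whether they do relax is a question about many-body transport.

Finally, uniformity in the sample size rests on the vanishing angular average of the dipole-dipole interaction, so the isotropic model potential $\mu\mu'/r^3$ is not covered.

## Bibliography

1. W. R. Anderson, J. R. Veale and T. F. Gallagher, Phys. Rev. Lett. **80**, 249 (1998).
2. I. Mourachko *et al.*, Phys. Rev. Lett. **80**, 253 (1998).
3. J. S. Frasier, *Resonant Processes in a Frozen Gas*, Ph.D. thesis, University of Virginia (2001), arXiv:cond-mat/0104551.
4. J. S. Frasier, V. Celli and T. Blum, Phys. Rev. A **59**, 4358 (1999).
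5. F. Robicheaux, J. V. Hernández, T. Topçu and L. D. Noordam, Phys. Rev. A **70**, 042703 (2004).
6. B. Sun and F. Robicheaux, Phys. Rev. A **78**, 040701(R) (2008).
7. B. G. Richards and R. R. Jones, Phys. Rev. A **93**, 042505 (2016).
8. A. Braemer, T. Franz, M. Weidemüller and M. Gärttner, arXiv:2207.14474.
9. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
10. T. Mori, T. Kuwahara and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).
11. W. W. Ho, I. Protopopov and D. A. Abanin, Phys. Rev. Lett. **120**, 200601 (2018).
12. B. N. Provotorov, Sov. Phys. JETP **14**, 1126 (1962).
13. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge, 2017), Chapter 4.
14. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Chapter II, Sections 4 and 5.
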